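\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calD}{\mathcal D}
\newcommand{\calO}{\mathcal O}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\Lb}{\underline{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}

\title[A short proof of decay for the 1D variable coefficient cubic NLKG]{A short proof of sharp decay for the 1D Klein-Gordon equation with variable coefficient cubic nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

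\begin{abstract}
We give an elementary proof of the theorem of Lindblad, L\"uhrmann and Soffer on the decay of small solutions to the one-dimensional cubic Klein-Gordon equation whose coefficient is a constant plus a Schwartz function. The proof uses energy identities, Plancherel's theorem in time, and an ODE for a local average of the solution. It needs no dispersive or local decay estimates and no Littlewood-Paley theory. The asymptotics follow as well, with an explicit rate.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns small real-valued solutions of the Cauchy problem
\begin{equation} \label{equ:nlkg}
 \left\{ \begin{aligned}
  (\pt^2 - \px^2 + 1) u &= (\beta_0 + \beta(x)) u^3, \qquad t \geq 1, \quad x \in \bbR, \\
  (u, \pt u)|_{t=1} &= (f,g),
 \end{aligned} \right.
\end{equation}
with a real constant $\beta_0$ and a real Schwartz function $\beta$. Nonlinearities that depend on $x$ appear when a scalar field equation is expanded around a kink, and \eqref{equ:nlkg} is a basic model for them. Its two cubic terms interfere with each other. The term $\beta_0 u^3$ is long-range, and the usual way to treat it is to show that the energy of $Zu$ grows slowly, where $Z = t\px + x\pt$ is the Lorentz boost. But $Z\beta = t\beta'$, so for a solution of size $t^{-1/2}$ the direct energy estimate only bounds $Zu$ by about $t^{1/2}$.

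\medskip

For constant coefficients, decay and modified scattering are due to Delort~\cite{Del01}. See also Lindblad-Soffer~\cite{LS05} and Hayashi-Naumkin~\cite{HN08}. Variable coefficients were first treated for compactly supported data, by means of cubic normal forms, in Lindblad-Soffer~\cite{LS15} and Sterbenz~\cite{Sterb16}. Lindblad-L\"uhrmann-Soffer~\cite{LLS1} replaced the normal forms by pointwise-in-time local decay estimates and proved the theorem below.

A second proof of the $t^{-1/2}$ decay, under weaker assumptions on the data, is contained in the non-resonant case of their later paper~\cite{LLS2}. It combines local decay with an asymptotic analysis of the Fourier transform of the profile, and it does not address the exterior bound~\eqref{equ:main_ext}. Local decay is also the tool for localized cubic terms in L\"uhrmann-Schlag~\cite{LSch}. For Schr\"odinger equations such terms have been handled with smoothing estimates by Chen-Pusateri~\cite{CP22}, who also indicate an extension to Klein-Gordon equations, and by Chen-Murphy~\cite{CM23}.

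\medskip

Our purpose is to give a short and self-contained proof of the main result of~\cite{LLS1}.

\begin{theorem}[{\cite[Theorem 1.1]{LLS1}}] \label{thm:main}
For every $N \geq 2$ there is $\eps_0 > 0$ with the following property. If
\[
 \eps := \bigl\| \jap{x}^{1+\frac N2} f \bigr\|_{H^{N+2}(\bbR)} + \bigl\| \jap{x}^{1+\frac N2} g \bigr\|_{H^{N+1}(\bbR)} \leq \eps_0,
\]
then the global solution of \eqref{equ:nlkg} obeys
\begin{align}
 |u(t,x)| &\lesssim \eps \jap{x}^{-\frac N2} && \text{for } 1 \leq t \leq \jap{x}, \label{equ:main_ext} \\
 |u(t,x)| &\lesssim \eps\, t^{-\frac12} && \text{for } \jap{x} \leq t. \label{equ:main_int}
\end{align}
\end{theorem}

We keep the three stages of~\cite{LLS1}, namely an exterior estimate, a bound for $Zu$, and an ODE argument, and we shorten each of them. In the exterior region we commute with a single null derivative and never with $Z$. The three local decay estimates of~\cite{LLS1}, and the four weighted nonlinear estimates built on them, are replaced by one application of Plancherel's theorem. The ODE argument needs no frequency decomposition, no commutator estimates, and no energy bound for $\partial_\rho u$.

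The same argument recovers the asymptotics of \cite[Corollary 1.2]{LLS1} in a quantitative form. We state them in the coordinates $t = \rho \cosh y$, $x = \rho \sinh y$.

\begin{corollary} \label{cor:asymptotics}
In the setting of Theorem~\ref{thm:main} there is a continuous function $a \colon \bbR \to \mathbb{C}$ with $|a(y)| \lesssim \eps e^{-|y|/8}$ such that, uniformly in $\rho \geq 1$ and $y \in \bbR$,
\begin{equation} \label{equ:asymptotics}
 t^{\frac12} u(t,x) = \Im \Bigl( a(y) \exp \Bigl( i\rho - \frac{3 i \beta_0 |a(y)|^2}{8 \cosh y} \log \rho \Bigr) \Bigr) + \calO\bigl(\eps \rho^{-\frac18}\bigr).
\end{equation}
\end{corollary}

\begin{remark}
The number $N$ need not be an integer. When it is one, the proof uses the weighted data only in $H^{N+1} \times H^N$.
\end{remark}

\subsection{Hyperbolic coordinates and equations}

Let $H_\rho$ be the curve $t = \sqrt{\rho^2 + x^2}$. In the coordinates $(\rho,y)$ one has $\partial_y = Z$, $t - |x| = \rho e^{-|y|}$, and $\ud x = t \, \ud y$ on $H_\rho$. Moreover $\Box = \pt^2 - \px^2 = \partial_\rho^2 + \rho^{-1} \partial_\rho - \rho^{-2} \partial_y^2$. Hence, for any constant $\gamma > 0$, the function $w = (\gamma \rho)^{1/2} u$ solves
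\begin{equation} \label{equ:w}
 w_{\rho\rho} + \Bigl( 1 + \frac{1}{4\rho^2} \Bigr) w = \frac{1}{\rho^2} w_{yy} + \frac{\beta_0 + \beta(\rho \sinh y)}{\gamma \rho} w^3.
\end{equation}

\subsection{Outline of the proofs}

We first prove decay in the enlarged exterior region $t - |x| \leq 6$. The weights are those of Klainerman~\cite{Kl93}, as used in \cite{CL18, LLS1}. With binomial coefficients and only the derivatives $(\pt - \px)^j u$, Klainerman's inequality becomes an exact conservation law for the linear equation. Pointwise bounds then follow by integrating along null lines. The enlargement has a further use: outside this region $t \lesssim \rho^2$, so slow growth in $t$ is already slow growth in $\rho$.

Next we estimate $Zu$. In the dangerous source term $t \beta'(x) u^3$ we freeze $u$ at $x = 0$, as is done in~\cite{LLS2} for a quadratic term. The error involves $t u_x = Zu - x u_t$ and is absorbed by Gronwall's inequality. What is left is a product $\beta'(x) G(t)$ with $|G| \lesssim t^{-1/2}$. The energy that such a source produces is controlled by the $L^2$ norm of $G$, rather than by its $L^1$ norm, and this costs only a logarithm. This fact is an elementary case of the dual Kato smoothing estimate, see~\cite{KPV}. Its use here parallels \cite{CP22, CM23}.

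Finally we reduce \eqref{equ:w} to an ODE along each ray, an idea that goes back to \cite{Del01, LS05}. We do so by averaging $w$ in $y$ at the scale $\rho^{-1/2}$, which is a variant of the wave packet testing of Ifrim-Tataru~\cite{IT15}. As the momentum of the average we take the Wronskian of $w$ and the averaging kernel. With this choice $w_\rho$ does not appear in any error term.

\medskip

\noindent {\it Organization of the paper:} Section~\ref{sec:prelim} contains our conventions and the linear estimate. The bounds \eqref{equ:main_ext} and \eqref{equ:main_int} are proved in Sections~\ref{sec:ext} and~\ref{sec:int}, and Corollary~\ref{cor:asymptotics} in Section~\ref{sec:asymptotics}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation and reductions}

We write $\jap{x} = (1+x^2)^{1/2}$ and $b = \beta_0 + \beta$, and $\hat{h}$ denotes the unitary Fourier transform in $x$. Implicit constants depend only on $N$, $\beta_0$ and $\beta$. We assume $0 < \eps \leq \eps_0$ with $\eps_0$ sufficiently small, and we put
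\[
 m = \lceil N \rceil, \qquad \theta = N + 2 - m \in (1,2].
\]
For integer $N$ this just means $m = N$ and $\theta = 2$.

Conservation of $\int (u_t^2 + u_x^2 + u^2 - \frac12 b u^4) \, \ud x$ gives global existence and
\begin{equation} \label{equ:energy}
 \|u(t)\|_{H^1} + \|u_t(t)\|_{L^2} \lesssim \eps.
\end{equation}
On bounded time intervals the solution depends continuously on the data in $H^{m+1} \times H^m$. So if we approximate $(f,g)$ by $C_c^\infty$ data with the same $\eps$, the solutions converge in $C^2_{\mathrm{loc}}$. We may therefore assume in Sections~\ref{sec:ext} and~\ref{sec:int} that $f, g \in C_c^\infty$. Then $u$ is smooth and has compact support in each strip $1 \leq t \leq T$.

Using the equation to eliminate time derivatives, and the algebra property of $H^k(\bbR)$ for $k \geq 1$, we have
\begin{equation} \label{equ:data}
 \sum_{|\alpha| \leq m+1} \bigl\| \jap{x}^{1+\frac N2} \partial_{t,x}^\alpha u(1,\cdot) \bigr\|_{L^2} \lesssim \eps.
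\end{equation}

\subsection{A linear energy estimate} \label{subsec:linear}

Fix $\tau \geq 1$. For $s \geq 1$ let $\Sigma_s$ be the graph of $t = \varphi_s(x) := \min ( s, \sqrt{\tau^2 + x^2} )$. It consists of the arc $H_\tau \cap \{ t < s \}$ and the flat part $\{s\} \times S_s$, where $S_s = \{ x : x^2 \geq s^2 - \tau^2 \}$. For $s \leq \tau$ it is the whole line $t = s$. Define
\[
 E_s(v) = \Bigl( \int_{\Sigma_s} \bigl( v_t^2 + v_x^2 + 2 \varphi_s' v_t v_x + v^2 \bigr) \, \ud x \Bigr)^{\frac12}.
\]
Since $|\varphi_s'| \leq 1$, this is a seminorm. It dominates $\|v\|_{L^2(\Sigma_s, \ud x)}$ and $\|v_t(s)\|_{L^2(S_s)}$.

\begin{lemma} \label{lem:linear}
Let $v$ be real, smooth, and compactly supported in each strip $1 \leq t \leq T$. Suppose that
\[
 (\Box + 1) v = F + \beta'(x) G(t),
\]
where $G$ is real and continuous on $[1,\tau]$ and vanishes for $t > \tau$. Then, uniformly in $\tau, s \geq 1$,
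\[
 E_s(v) \lesssim E_1(v) + \|G\|_{L^2(1,\tau)} + \int_1^s \|F(t)\|_{L^2(S_t)} \, \ud t.
\]
\end{lemma}

\begin{proof}
Let $h$ solve $(\Box + 1) h = \beta'(x) G(t)$ with zero data at $t = 1$. For $\phi = v - h$ or $\phi = h$, integrate the identity $\pt (\phi_t^2 + \phi_x^2 + \phi^2) - 2 \px (\phi_t \phi_x) = 2 \phi_t (\Box + 1) \phi$ between $\Sigma_1$ and $\Sigma_s$. This gives
\begin{equation} \label{equ:energy_identity}
 E_s(\phi)^2 = E_1(\phi)^2 + 2 \int_1^s \int_{S_t} \phi_t \, (\Box + 1) \phi \, \ud x \, \ud t.
\end{equation}
It follows that $E_s(v - h) \leq E_1(v) + \int_1^s \|F(t)\|_{L^2(S_t)} \, \ud t$, and that $E_s(h) = E_\tau(h)$ for $s \geq \tau$.

It remains to bound $E_s(h)$ for $s \leq \tau$, when $\Sigma_s$ is flat. Since $h$ is real, $E_s(h) = \| \hat{h}_t(s) + i \jap{\xi} \hat{h}(s) \|_{L^2_\xi}$. By Duhamel's formula,
\[
 \hat{h}_t(s,\xi) + i \jap{\xi} \hat{h}(s,\xi) = i \xi \hat{\beta}(\xi) e^{is\jap{\xi}} K(\jap{\xi}), \qquad K(\lambda) := \int_1^s e^{-it\lambda} G(t) \, \ud t.
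\]
On each half-line we substitute $\lambda = \jap{\xi}$, so that $|\xi| \, |\ud \xi| = \jap{\xi} \, |\ud \lambda|$. Plancherel's theorem in $t$ then yields
\[
 E_s(h)^2 \leq 2 \sup_{\xi} \bigl( |\xi| \jap{\xi} |\hat{\beta}(\xi)|^2 \bigr) \int_1^\infty |K(\lambda)|^2 \, \ud \lambda \lesssim \|G\|_{L^2(1,\tau)}^2. \qedhere
\]
\end{proof}

\section{Exterior Region} \label{sec:ext}

The following estimate contains \eqref{equ:main_ext}, because $\jap{x} \leq 1 + |x|$.

\begin{proposition}[Exterior Decay Estimate] \label{prop:ext}
If $t \geq 1$ and $t - |x| \leq 6$, then $|u(t,x)| \lesssim \eps (t + |x|)^{-N/2}$.
\end{proposition}

\begin{proof}
By the reflection $x \mapsto -x$ it suffices to work in $\calD = \{ t \geq 1, \ x \geq t - 6 \}$. Set
\[
 p = x - t + 7, \qquad q = x + t + 7, \qquad L = \pt + \px, \qquad \Lb = \pt - \px.
\]
In $\calD$ we have $1 \leq p \leq q$ and $t \leq q \lesssim t + |x| \lesssim q$. Also $Lp = \Lb q = 0$ and $Lq = -\Lb p = 2$.

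\medskip

\noindent {\it Step 1: The conservation law.} Define
\[
 u_j = \Lb^j u, \qquad \omega_j = \binom{m}{j} p^j q^{m-j}, \qquad U = \sum_{j=0}^m \omega_j u_j^2, \qquad V = \sum_{j=0}^m \omega_j u_{j+1}^2.
\]
Since $\Box = L \Lb$, we have $L u_{j+1} + u_j = \Lb^j (b u^3)$. The weights satisfy $\Lb \omega_0 = L \omega_m = 0$ and $\Lb \omega_{j+1} + L \omega_j = 0$ for $0 \leq j < m$. In $\Lb U + L V$ all terms with a derivative on a weight therefore cancel, and
\[
 \Lb U + L V = 2 \sum_{j=0}^m \omega_j u_{j+1} \Lb^j (b u^3).
\]
With $\mu = p/q \leq 1$, the weight $\omega_j$ is a constant multiple of $q^m \mu^j$. So $|u_i| \leq (q^m \mu^i)^{-1/2} U^{1/2}$ for $i \leq m$, and the Leibniz rule gives $|\Lb^j (b u^3)| \lesssim q^{-3m/2} \mu^{-j/2} U^{3/2}$. Multiplying the identity by $p^\theta$ and using $L p^\theta = 0$, $\Lb p^\theta \leq 0$, we obtain
\begin{equation} \label{equ:ext_ineq}
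 \Lb (p^\theta U) + L (p^\theta V) \leq C p^\theta q^{-m} U^{\frac32} V^{\frac12}.
\end{equation}
Since $m + \theta = N + 2$, the bound \eqref{equ:data} and Sobolev embedding give
\begin{equation} \label{equ:ext_data}
 \int_{-5}^\infty \bigl( p^\theta (U + V) \bigr)(1,x) \, \ud x + \sup_{x \geq -5} \, (p^\theta U)(1,x) \lesssim \eps^2.
\end{equation}

\medskip

\noindent {\it Step 2: A pointwise bound.} For $P = (t_0,x_0) \in \calD$ let $\Gamma_P = \{ (t, x_0 + t_0 - t) : 1 \leq t \leq t_0 \}$, and let $Q$ be the endpoint of $\Gamma_P$ on $t = 1$. Put
\[
 Y(T) = \sup_{P \in \calD, \ t_0 \leq T} \, \int_{\Gamma_P} p^\theta V \, \ud t.
\]
This function is continuous, and $Y(1) = 0$. Along $\Gamma_P$ we have $\frac{\ud}{\ud t} u_j = u_{j+1}$, the function $q$ is constant, and $p \geq p(P)$. In particular $\omega_j \geq \omega_j(P)$ there. Minkowski's inequality gives $U(P)^{1/2} \leq U(Q)^{1/2} + \int_{\Gamma_P} V^{1/2} \, \ud t$. Since $\theta > 1$, we have $\int_{\Gamma_P} p^{-\theta} \, \ud t \lesssim p(P)^{1-\theta}$. By Cauchy-Schwarz and \eqref{equ:ext_data},
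\begin{equation} \label{equ:ext_pointwise}
 U \lesssim p^{1-\theta} \bigl( \eps^2 + Y(T) \bigr) \quad \text{in } \calD \cap \{ t \leq T \}.
\end{equation}

\medskip

\noindent {\it Step 3: The flux bound.} Write $Y = Y(T)$ and let $t_0 \leq T$. By \eqref{equ:ext_pointwise} and $p^{3/2 - \theta} q^{-m} \leq q^{2 - \theta - m} = q^{-N}$, the right-hand side of \eqref{equ:ext_ineq} is at most $C q^{-N} (\eps^2 + Y)^{3/2} (p^\theta V)^{1/2}$ for $t \leq T$.

We integrate \eqref{equ:ext_ineq} over the triangle $\{ 1 \leq t \leq t_0, \ |x - x_0| \leq t_0 - t \} \subset \calD$. Its side $\Gamma_P$ contributes $2 \int p^\theta V \, \ud t$, its other null side contributes $2 \int p^\theta U \, \ud t \geq 0$, and its base is controlled by \eqref{equ:ext_data}. The triangle is foliated by segments $\Gamma_{P'}$. On each of them $q$ is constant and $\int \ud t \leq q$, so that $\int (p^\theta V)^{1/2} \, \ud t \leq (qY)^{1/2}$. As $N \geq 2$, we conclude that
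\[
 Y \lesssim \eps^2 + (\eps^2 + Y)^{\frac32} Y^{\frac12} \int_1^\infty q^{\frac12 - N} \, \ud q \lesssim \eps^2 + (\eps^2 + Y)^2.
\]
By continuity $Y(T) \lesssim \eps^2$ for all $T$. Now \eqref{equ:ext_pointwise} gives $q^N u^2 \leq U \lesssim \eps^2$.
\end{proof}

\section{Interior Region} \label{sec:int}

In this section we work under the bootstrap hypothesis that, for some $R \geq 1$,
\begin{equation} \label{equ:bootstrap}
 t^{\frac12} |u(t,x)| \leq \eps^{\frac12} \quad \text{whenever } t \geq 1 \text{ and } t^2 - x^2 \leq R^2.
\end{equation}
No implicit constant will depend on $R$.

\subsection{Interior Energy Estimate}

\begin{proposition} \label{prop:boost}
Assume \eqref{equ:bootstrap}. Then for $1 \leq \tau \leq R$,
\[
 \int_{H_\tau \cap \{ t \leq 3 \tau^2 \}} |Zu|^2 \, \ud x \lesssim \eps^2 \tau^{\frac14}.
\]
\end{proposition}

\begin{proof}
We use the notation of Subsection~\ref{subsec:linear}. Let $G(t) = t \, u(t,0)^3$ for $t \leq \tau$ and $G(t) = 0$ for $t > \tau$. Since $Z$ commutes with $\Box$,
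\[
 (\Box + 1) Zu = 3 b u^2 Zu + F_1 + \beta'(x) G(t), \qquad F_1 := \beta'(x) \bigl( t u^3 - G(t) \bigr).
\]
By \eqref{equ:data} we have $E_1(Zu) \lesssim \eps$. The hypothesis \eqref{equ:bootstrap} applies on every $\{t\} \times S_t$ and gives
\[
 \|G\|_{L^2(1,\tau)}^2 \leq \eps^3 \log \tau, \qquad \| b u^2 Zu \|_{L^2(S_t)} \lesssim \eps t^{-1} E_t(Zu).
\]

For $t \leq \tau$ we have $S_t = \bbR$. From $t u_x = Zu - x u_t$ and \eqref{equ:energy} we get
\[
 t \, |u(t,x) - u(t,0)| \leq |x|^{\frac12} \|Zu(t)\|_{L^2} + |x|^{\frac32} \|u_t(t)\|_{L^2} \lesssim \jap{x}^{\frac32} \bigl( E_t(Zu) + \eps \bigr).
\]
Since $|F_1| \leq 3 \eps |\beta'(x)| \, |u(t,x) - u(t,0)|$, it follows that $\|F_1(t)\|_{L^2} \lesssim \eps t^{-1} ( E_t(Zu) + \eps )$.

For $t > \tau$ we have $|x| \geq t - \tau$ on $S_t$, and so
\[
 \|F_1(t)\|_{L^2(S_t)} \leq \eps^{\frac32} \|\beta'\|_{L^2(|x| \geq t - \tau)} \lesssim \eps^{\frac32} \jap{t - \tau}^{-2}.
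\]

Lemma~\ref{lem:linear} now gives, for all $s \geq 1$,
\[
 E_s(Zu) \lesssim \eps (1 + \log \tau) + \eps \int_1^s E_t(Zu) \, \frac{\ud t}{t}.
\]
By Gronwall's inequality $E_s(Zu) \lesssim \eps (1 + \log \tau) s^{C \eps}$. For $s = 3\tau^2$ and small $\eps$ this is $\lesssim \eps \tau^{1/8}$.
\end{proof}

\subsection{Interior Decay Estimate} \label{subsec:ode}

Fix $y_0 \in \bbR$ and set
\[
 \gamma = \cosh y_0, \qquad \rho_0 = e^{|y_0|}, \qquad I = [y_0 - 1, y_0 + 1], \qquad w = (\gamma \rho)^{\frac12} u.
\]
Thus $w = t^{1/2} u$ on the ray $y = y_0$. Choose $\chi_0 \in C_c^\infty(-1,1)$ with $\chi_0 \geq 0$ and $\int \chi_0 = 1$. With $\chi(\rho,y) = \rho^{1/2} \chi_0 ( \rho^{1/2} (y - y_0) )$, define for $\rho \geq \rho_0$
\[
 A(\rho) = \int \chi w \, \ud y, \qquad B(\rho) = \int ( \chi w_\rho - \chi_\rho w ) \, \ud y.
\]
All estimates below are uniform in $y_0$.

\begin{lemma} \label{lem:ode}
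Assume \eqref{equ:bootstrap} with $R \geq 2\rho_0$. Then for $\rho_0 \leq \rho \leq R$ we have $|A| \lesssim \eps^{1/2}$ and
\begin{gather}
 w(\rho, y_0) = A + \calO\bigl(\eps \rho^{-\frac18}\bigr), \label{equ:wA} \\
 A' = B + \calO\bigl(\eps \rho^{-\frac98}\bigr), \qquad B' = - \Bigl( 1 + \frac{1}{4\rho^2} \Bigr) A + \frac{\beta_0}{\gamma \rho} A^3 + \calO\bigl(\eps \rho^{-\frac98}\bigr). \label{equ:ode}
\end{gather}
Moreover, there is $\rho_1 \in (\rho_0, 2\rho_0)$ with $|A(\rho_1)| + |B(\rho_1)| \lesssim \eps \rho_0^{-1}$.
\end{lemma}

\begin{proof}
For $y \in I$ and $\rho_0 \leq \rho \leq R$ we have $e^{-1} \gamma \rho \leq t \leq e \gamma \rho \leq 3 \rho^2$. Recalling that $\ud x = t \, \ud y$ on $H_\rho$, we obtain from \eqref{equ:bootstrap} and Proposition~\ref{prop:boost} that
\[
 \|w\|_{L^\infty(I)} \lesssim \eps^{\frac12}, \qquad \|w_y\|_{L^2(I)} \lesssim \eps \rho^{\frac18}.
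\]
The first bound gives $|A| \lesssim \eps^{1/2}$. The second gives, by Cauchy-Schwarz,
\begin{equation} \label{equ:osc}
 |w(\rho,y) - A(\rho)| \lesssim \rho^{-\frac14} \|w_y\|_{L^2(I)} \lesssim \eps \rho^{-\frac18} \quad \text{for } |y - y_0| \leq \rho^{-\frac12},
\end{equation}
which contains \eqref{equ:wA}.

Differentiating the definitions, we find
\[
 A' = B + 2 \int \chi_\rho w \, \ud y, \qquad B' = \int \chi w_{\rho\rho} \, \ud y - \int \chi_{\rho\rho} w \, \ud y.
\]
The kernels $\chi_\rho$ and $\chi_{\rho\rho}$ have integral zero and $L^1_y$ norm $\calO(\rho^{-1})$. By \eqref{equ:osc}, their integrals against $w$ are $\calO(\eps \rho^{-9/8})$. In the remaining term we insert \eqref{equ:w} and use
\begin{align*}
 \rho^{-2} \Bigl| \int \chi w_{yy} \, \ud y \Bigr| &\leq \rho^{-2} \|\chi_y\|_{L^2} \|w_y\|_{L^2(I)} \lesssim \rho^{-2} \rho^{\frac34} \eps \rho^{\frac18} = \eps \rho^{-\frac98}, \\
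 \rho^{-1} \int \chi \, |w^3 - A^3| \, \ud y &\lesssim \eps^2 \rho^{-\frac98}, \\
 \rho^{-1} \int \chi \, |\beta(\rho \sinh y) w^3| \, \ud y &\lesssim \eps^{\frac32} \rho^{-\frac12} \int |\beta(\rho \sinh y)| \, \ud y \leq \eps^{\frac32} \rho^{-\frac32} \|\beta\|_{L^1}.
\end{align*}
This proves \eqref{equ:ode}.

Finally, for $\rho_0 \leq \rho \leq 2\rho_0$ and $y \in I$ we have $t - |x| = \rho e^{-|y|} \leq 2e < 6$. There Proposition~\ref{prop:ext} gives $|w| \lesssim \eps t^{-1/2} \lesssim \eps \rho_0^{-1}$. Hence $|A| \lesssim \eps \rho_0^{-1}$ on $[\rho_0, 2\rho_0]$. By the mean value theorem $|A'(\rho_1)| \lesssim \eps \rho_0^{-2}$ for some $\rho_1 \in (\rho_0, 2\rho_0)$, and the first equation in \eqref{equ:ode} then bounds $B(\rho_1)$.
\end{proof}

\begin{proof}[Proof of \eqref{equ:main_int}]
We first show that \eqref{equ:bootstrap} implies
\begin{equation} \label{equ:improved}
 t^{\frac12} |u(t,x)| \leq C \eps \quad \text{whenever } t \geq 1 \text{ and } t^2 - x^2 \leq R^2.
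\end{equation}
By Proposition~\ref{prop:ext} we only need to consider a point with $t - |x| > 6$. If it lies on the ray $y = y_0$, then its coordinate $\rho$ satisfies $6 \rho_0 < \rho \leq R$, so Lemma~\ref{lem:ode} applies. Consider the energy of the ODE,
\[
 M = A^2 + B^2 - \frac{\beta_0}{2 \gamma \rho} A^4.
\]
It is comparable to $A^2 + B^2$ because $A^2 \lesssim \eps$. By \eqref{equ:ode},
\[
 M' = - \frac{AB}{2\rho^2} + \frac{\beta_0 A^4}{2 \gamma \rho^2} + \calO\bigl( \eps \rho^{-\frac98} (|A| + |B|) \bigr) = \calO\bigl( \rho^{-\frac98} (M + \eps^2) \bigr).
\]
Since $M(\rho_1) \lesssim \eps^2$, Gronwall's inequality yields
\begin{equation} \label{equ:AB}
 |A(\rho)| + |B(\rho)| \lesssim \eps \quad \text{for } \rho_1 \leq \rho \leq R.
\end{equation}
Together with \eqref{equ:wA} this proves \eqref{equ:improved}.

Now suppose that the closed set $\{ t \geq 1, \ t^{1/2} |u| \geq \eps^{1/2} \}$ is not empty. By Proposition~\ref{prop:ext} it lies in the region $t - |x| > 6$, where $\rho^2 \geq 6t$. So $\rho$ attains a minimum $R > 6$ on this set. By continuity \eqref{equ:bootstrap} holds with this $R$. At a minimizing point \eqref{equ:improved} gives $\eps^{1/2} \leq C \eps$, which is false for small $\eps$. Hence \eqref{equ:bootstrap}, and with it \eqref{equ:improved}, holds for every $R$. This completes the proof of Theorem~\ref{thm:main}.
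\end{proof}

\section{Asymptotic Behavior} \label{sec:asymptotics}

It remains to integrate the ODE. This is the usual removal of non-resonant terms, as in \cite[Section 5]{LLS1}.

\begin{proof}[Proof of Corollary~\ref{cor:asymptotics}]
The conclusions of Lemma~\ref{lem:ode} and \eqref{equ:AB} now hold for every $R \geq 2\rho_0$. They are stable under convergence in $C^2_{\mathrm{loc}}$, so they hold for all data allowed in Theorem~\ref{thm:main}.

Fix $y_0$ and put $z = e^{-i\rho} (B + iA)$ for $\rho \geq \rho_1$. Then $A = \Im ( e^{i\rho} z )$ and $|z| \lesssim \eps$, and \eqref{equ:ode} gives
\[
 z' = \frac{i \beta_0}{8 \gamma \rho} \bigl( e^{2i\rho} z^3 - 3 |z|^2 z + 3 e^{-2i\rho} |z|^2 \bar{z} - e^{-4i\rho} \bar{z}^3 \bigr) + \calO\bigl(\eps \rho^{-\frac98}\bigr).
\]
In particular $z' = \calO(\eps \rho^{-1})$. With $\kappa = 3\beta_0 / (8\gamma)$, the function
\[
 \zeta = z - \frac{\beta_0}{8 \gamma \rho} \Bigl( \frac12 e^{2i\rho} z^3 - \frac32 e^{-2i\rho} |z|^2 \bar{z} + \frac14 e^{-4i\rho} \bar{z}^3 \Bigr) = z + \calO(\eps \rho^{-1})
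\]
therefore satisfies $\zeta' = - i \kappa \rho^{-1} |\zeta|^2 \zeta + \calO(\eps \rho^{-9/8})$.

It follows that $(|\zeta|^2)' = \calO(\eps^2 \rho^{-9/8})$, so $|\zeta|^2 = c + \calO(\eps^2 \rho^{-1/8})$ for some $c \geq 0$. Consequently $( e^{i \kappa c \log \rho} \zeta )' = \calO(\eps \rho^{-9/8})$. Thus $e^{i \kappa c \log \rho} \zeta$ has a limit $a(y_0)$ with $|a(y_0)|^2 = c$, and
\begin{equation} \label{equ:z}
 z = e^{-i \kappa |a(y_0)|^2 \log \rho} a(y_0) + \calO\bigl(\eps \rho^{-\frac18}\bigr) \quad \text{for } \rho \geq \rho_1.
\end{equation}
In view of \eqref{equ:wA}, this is \eqref{equ:asymptotics} for $\rho \geq 2\rho_0$. Since $z$ is continuous in $y_0$ and \eqref{equ:z} is uniform, first $|a|$ and then $a$ is continuous.

Taking $\rho = \rho_1$ in \eqref{equ:z} gives $|a(y_0)| \lesssim \eps \rho_0^{-1/8} = \eps e^{-|y_0|/8}$. For $1 \leq \rho \leq 2\rho_0$ this bound and Proposition~\ref{prop:ext} show that both $a(y_0)$ and $t^{1/2} u$ are $\calO(\eps \rho^{-1/8})$. So \eqref{equ:asymptotics} holds in that range too.
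\end{proof}

\end{document}
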